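\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\N{\mathcal N}
\newcommand\eps{\varepsilon}
\newcommand\one[1]{\mathbf 1\{#1\}}

\title{A Berry--Esseen Theorem for Functions of Fringe Trees in Binary Search Trees and Random Recursive Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen inequality, with a universal constant, for every additive functional of a binary search tree or a random recursive tree. Nothing is assumed about the toll function. For tolls of order $|T|^\alpha$ and positive asymptotic variance, the resulting rate is $n^{\alpha-1/2}$ if $0<\alpha<1/2$ and $n^{-1/2}\log n$ if $\alpha=0$. We show that both rates are optimal.

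We also remove the summability conditions from the central limit theorem of Holmgren and Janson: it suffices that the toll is negligible in $L^p$ for some $p>2$. For $p=2$ we give a necessary and sufficient condition. Finally, we settle their problem on vanishing asymptotic variance. For bounded tolls, the conjectured answer is right for recursive trees and wrong for binary search trees.
\end{abstract}

\section{Introduction}

For a rooted tree $T$ and a node $v$, the \emph{fringe tree} $T(v)$ is formed by $v$ and the nodes below it. A real function $f$ on trees, called the \emph{toll function}, defines the \emph{additive functional}
\[
F(T):=\sum_{v\in T}f(T(v)).
\]
We study $F$ on two random trees with $n$ nodes. The \emph{binary search tree} $\mathcal T_n$ is built by inserting $n$ keys in uniformly random order. The \emph{random recursive tree} $\Lambda_n$ is built by joining each new node to a uniformly chosen older one, with siblings ordered by age. We write $T_n$ for either tree, and statements about $T_n$ are made for both. The toll may ignore the order of siblings, and it may use the relative order in which the nodes arrived. Put
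\[
\sigma_n^2:=\Var F(T_n),\qquad W_n:=\frac{F(T_n)-\E F(T_n)}{\sigma_n},\qquad
\Delta_n:=\sup_x|\P(W_n\le x)-\Phi(x)|,
\]
where $\Phi$ is the standard normal distribution function.

Extending work of Devroye \cite{Devroye}, Holmgren and Janson \cite[Theorem 1.20]{HJ} proved the following. (We use the numbering of the June 2014 version of \cite{HJ}.) If
\begin{equation}\label{HJ}
\sum_k\frac{(\Var f(T_k))^{1/2}}{k^{3/2}}<\infty,\qquad
\frac{\Var f(T_k)}k\to0,\qquad
\sum_k\frac{(\E f(T_k))^2}{k^2}<\infty,
\end{equation}
then $\sigma_n^2/n$ has a finite limit $\sigma^2$, and $(F(T_n)-\E F(T_n))/\sqrt n\dto\N(0,\sigma^2)$. This covers $f(T)=O(|T|^\alpha)$ with $\alpha<1/2$. The theorem gives no rate of convergence, and the question of when $\sigma=0$ was left open.

To our knowledge this is still the most general central limit theorem for arbitrary tolls on these trees. Tolls depending only on the size can be treated up to the order $|T|^{1/2}$ times a slowly varying factor, see Hwang and Neininger \cite{HN} and Fill and Kapur \cite{FK}. Berry--Esseen bounds are known for special functionals: see Hwang \cite{Hwang} for Quicksort recurrences, and Fuchs \cite{Fuchs} and Chang and Fuchs \cite{CF} for counts of fringe trees of one size. Other families of trees are considered by Ralaivaosaona and Wagner \cite{RW}, for bounded decaying tolls, and by Holmgren, Ischebeck and Janson \cite{HIJ}, who study means and laws of large numbers for split trees.

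Our main result involves only the largest toll on each dyadic scale. Let
\begin{equation}\label{A}
A_n:=\sum_{j\ge0}a_j,\qquad
a_j:=\max\bigl\{|f(T)|:2^j\le|T|<2^{j+1},\ |T|\le n\bigr\},
\end{equation}
where an empty maximum is $0$.

\begin{thm}\label{TBE}
There is a universal constant $C$ such that, for every toll function $f$ and every $n$ with $\sigma_n>0$,
\[
\Delta_n\le C\,\frac{A_n}{\sigma_n}.
\]
\end{thm}

Since $C$ is universal, $f$ may depend on $n$, and $\sigma_n^2$ need not be of order $n$. In the remaining theorems $f$ is fixed. The next one requires only moments of the toll.

\begin{thm}\label{TCLT}
Suppose that $\sigma_n\to\infty$.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{neg}
\Var f(T_n)+\frac1n\sum_{k<n}\E f(T_k)^2=o(\sigma_n^2),
\end{equation}
then $\sigma_n^2/n$ is slowly varying, and $W_n\dto\N(0,1)$ if and only if the variables $W_n^2$ are uniformly integrable.
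\item[(ii)] If $\|f(T_n)\|_p=o(\sigma_n)$ for some $p>2$, then $W_n\dto\N(0,1)$.
\item[(iii)] If $\liminf\sigma_n^2/n>0$ and $f=g+h$, where $\|g(T_n)\|_p=o(\sqrt n)$ for some $p>2$ and $h$ satisfies \eqref{HJ}, then $W_n\dto\N(0,1)$.
\end{enumerate}
\end{thm}

The case $g=0$ of (iii) is the non-degenerate case of the theorem of \cite{HJ}. By (ii), every toll of order $o(|T|^{1/2})$ gives a normal limit when the variance is at least linear. So does every toll of order $O(|T|^{1/2})$ when the variance is superlinear.

\begin{rem}
Part (ii) is false for $p=2$. For the number of maximal clades in $\mathcal T_n$ one has $\E f(\mathcal T_n)^2=O(n)$ and $\sigma_n^2\sim cn\log n$, but $W_n\dto\N(0,\frac12)$. This is due to Drmota, Fuchs and Lee; see Janson \cite{Janson}.
\end{rem}

\begin{thm}\label{Trate}
\begin{enumerate}
\item[(i)] Let $f(T)=O(|T|^\alpha)$ with $0\le\alpha<1/2$, and suppose that $\sigma>0$. Then
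\begin{equation}\label{rates}
\Delta_n=\begin{cases}O(n^{\alpha-1/2}),&0<\alpha<1/2,\\ O(n^{-1/2}\log n),&\alpha=0.\end{cases}
\end{equation}
If $\alpha=0$ and $\E f(T_k)^2=O(k^{-\eta})$ for some $\eta>0$, then $\Delta_n=O(n^{-1/2})$.
\item[(ii)] For each $\alpha\in[0,1/2)$ there is a toll as in (i) for which $\Delta_n$ has exactly the order in \eqref{rates}. There is also a toll $f(T)=O(|T|^{1/2})$ with $\sigma_n^2\asymp n$ and $\Delta_n\not\to0$.
\end{enumerate}
\end{thm}

Thus the logarithm for bounded tolls is real, and the sum in \eqref{A} cannot be replaced by a maximum. The rate $n^{-1/2}$ is optimal for every integer-valued $F$ with $\sigma>0$.

In \cite[Problem 1.25]{HJ} it is conjectured that $\sigma=0$ only if $F(T_n)$ is deterministic. It is also asked whether this holds at least when $f$ is an indicator, so that $F$ counts the fringe trees with some property.

\begin{thm}\label{Tvar}
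\begin{enumerate}
\item[(i)] If $f(T)=O(|T|^\alpha)$ with $0\le\alpha<1/2$, then $\sigma_n=\sigma\sqrt n+O(n^\alpha)$. In particular, for bounded $f$ we have $\sigma=0$ if and only if $\sigma_n$ is bounded.
\item[(ii)] For the random recursive tree and bounded $f$, we have $\sigma=0$ only if $\sigma_n=0$ for all $n$.
\item[(iii)] For the binary search tree there is an indicator $f$ such that $\sigma=0$, but $\sigma_n>0$ for all odd $n\ge3$.
\end{enumerate}
\end{thm}

Some restriction on $f$ is needed in (ii). If $F$ is the parity of the root degree $d$, then $|f|\le d+1$. Since $\E d(\Lambda_k)^2=O(\log^2k)$, the conditions \eqref{HJ} hold, and clearly $\sigma=0$.

The proofs work with the recursion at the root, instead of Stein's method. The estimate for smooth test functions follows the contraction method with Zolotarev's metric \cite{NR}, although here the toll depends on the subtrees in an arbitrary way. We pass to the Kolmogorov distance by Gaussian smoothing and induction, an idea of Bergstr\"om \cite{Berg} and Bolthausen \cite{Bolt}. The constant is universal because of a moment inequality (Lemma \ref{L4}), proved by a stopping argument in the spirit of Hoffmann-J\o rgensen \cite{HoJ}. Theorem \ref{TCLT} has counterparts for mixing sequences, due to Ibragimov \cite{Ibr} and Denker \cite{Denker}.

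Below, $C$ denotes constants that may change between occurrences. They are universal unless a dependence is stated or a fixed toll is under discussion. We let $Z$ be a standard normal variable independent of everything else.

\section{A splitting representation}

We treat the two models together. A binary tree $T$ has \emph{weight} $w(T):=|T|+1$, and we let $T'$ and $T''$ be its left and right subtrees. We put $f(\emptyset)=F(\emptyset)=0$ and $\theta:=0$.

An ordered tree $T$ has weight $w(T):=|T|$. We let $T''$ be the fringe tree at the first child of the root and $T'$ the remainder of $T$, and we put $\theta:=1$. In both cases, if $w(T)\ge2$, then $w(T)=w(T')+w(T'')$ and
\begin{equation}\label{rec}
F(T)=F(T')+F(T'')+f(T)-\theta f(T').
\end{equation}

Let $Y_k$ be the random tree of weight $k$, that is, $\mathcal T_{k-1}$ or $\Lambda_k$. It is well known that $I=I_k:=w(Y_k')$ is uniform on $\{1,\dots,k-1\}$. Moreover, with $J=J_k:=k-I$, the trees $Y_k'$ and $Y_k''$ are, given $I$, independent copies of $Y_I$ and $Y_J$; see \cite{Drmota}. In the proofs we index by weight unless otherwise stated.

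Splitting repeatedly gives a full binary tree, the \emph{splitting tree}. Each of its nodes $v$ carries a tree $Y_v$ of some weight $n_v$. The expected number of nodes of weight $j$ in the splitting tree of $Y_k$ is
\[
e_{k,j}=\frac{2k}{j(j+1)}\quad(j<k),\qquad e_{k,k}=1,
\]
as is checked by induction. Hence the recursion $x_k=y_k+\E(x_I+x_J)$, with $x_1=y_1$, has the solution $x_k=\sum_je_{k,j}y_j$.

We also need a version for inequalities. Suppose that $x_k,y_k\ge0$ and that $x_k\le y_k+\E(x_I+x_J)$ for $k>m\ge1$. Considering $x_k\one{k>m}$, we find for $k>m$ that
\begin{equation}\label{unroll}
x_k\le\sum_{m<j\le k}e_{k,j}\Bigl(y_j+2\max_{i\le m}x_i\Bigr),
\qquad\text{where}\quad \sum_{m<j\le k}e_{k,j}\le\frac{3k}m.
\end{equation}

Let $\mu_k:=\E f(Y_k)$, $\nu_k:=\E F(Y_k)$ and $X(T):=F(T)-\nu_{w(T)}$. Define
\[
X_k:=X(Y_k),\qquad s_k:=\|X_k\|_2,\qquad S_k:=X(Y_k')+X(Y_k''),\qquad \xi_k:=X_k-S_k,
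\]
with $X_1=S_1=\xi_1=0$.

\section{Means and variances}

Call a positive sequence $b=(b_k)$ \emph{regular} if $b_j\le b_k\max(j/k,k/j)^{1/4}$ for all $j,k$, and put $B(b):=\sum_{l\ge0}b_{2^l}$. A regular sequence satisfies
\begin{equation}\label{reg}
\sup_kb_k\le2B(b),\qquad\sum_k\frac{b_k}k\le2B(b),\qquad\E b_{I_k}^2\le Cb_k^2.
\end{equation}
When studying $F(T_n)$ we may set $f(T)=0$ for $|T|>n$. With $a_j$ as in \eqref{A}, not all zero, the sequence $b_k:=2\sum_ja_j\min(k/2^j,2^j/k)^{1/4}$ is then regular, and
\begin{equation}\label{maj}
|f(T)|\le b_{w(T)}\quad\text{for all }T,\qquad B(b)\le CA_n.
\end{equation}

\begin{lemma}\label{Lxi}
For $p\ge1$,
\begin{equation}\label{xip}
\|\xi_k\|_p\le\|f(Y_k)-\mu_k\|_p+C_p\Bigl(\frac1k\sum_{j<k}\E|f(Y_j)|^p\Bigr)^{1/p}.
\end{equation}
If $|f(T)|\le b_{w(T)}$ with $b$ regular, then $|\xi_k|\le C(b_k+b_I+b_J)$ and $\|\xi_k\|_2\le Cb_k$.
\end{lemma}

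\begin{proof}
By \cite[Theorems 3.4 and 3.15]{HJ}, or by induction,
\[
\nu_k=\mu_k+(2-\theta)k\sum_{j<k}\frac{\mu_j}{j(j+1)}.
\]
Together with \eqref{rec}, this gives
\begin{equation}\label{xi}
\xi_k=f(Y_k)-\mu_k-\theta f(Y_k')+r_{I,k}+r_{J,k},\qquad
r_{i,k}:=\mu_i-(2-\theta)i\sum_{j=i}^{k-1}\frac{\mu_j}{j(j+1)}.
\end{equation}
We have $|r_{i,k}|\le|\mu_i|+2\sum_{i\le j<k}|\mu_j|/j$. The dual form of Hardy's inequality \cite[Theorem 331]{HLP} thus yields $\sum_{i<k}|r_{i,k}|^p\le C_p\sum_{j<k}|\mu_j|^p$, and \eqref{xip} follows. For the second claim, regularity gives $|r_{i,k}|\le Cb_i$, and we use \eqref{reg}.
\end{proof}

\begin{lemma}\label{Lvar}
\begin{enumerate}
\item[(a)] If $\|\xi_k\|_2\le b_k$ for all $k$, with $b$ regular, then $|s_k-s_n\sqrt{k/n}|\le Cb_k$ for $k\le n$.
\item[(b)] If $\|\xi_k\|_2=O(k^\alpha)$ for a real $\alpha<1/2$, then $s_k=\sigma\sqrt k+O(k^\alpha)$ for some $\sigma\ge0$.
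\item[(c)] If $s_k\to\infty$ and $\|\xi_k\|_2=o(s_k)$, then $s_k^2/k$ is slowly varying.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_k:=s_k/\sqrt k$, $u_k:=\|S_k\|_2/\sqrt k$ and $x_k:=\|\xi_k\|_2/\sqrt k$, so that $|y_k-u_k|\le x_k$. Since $\E S_k^2=\frac2{k-1}\sum_{j<k}s_j^2$, we have for $2\le k\le m$
\begin{equation}\label{avg}
\binom m2u_m^2=\binom k2u_k^2+\sum_{j=k}^{m-1}jy_j^2.
\end{equation}
Thus $u_m$ is a weighted quadratic mean of $u_k$ and $y_k,\dots,y_{m-1}$. If $m\le2k$, the weight of $u_k$ is at least $1/6$.

Let $D:=\max_{k\le m\le2k}|u_m-u_k|$. Minkowski's inequality gives
\[
D\le\sqrt{5/6}\,\Bigl(D+\max_{k\le j\le2k}x_j\Bigr),
\]
and hence $D\le C\max_{k\le j\le2k}x_j$. Summing over dyadic blocks, and noting that $y_1=u_2=0$, we obtain
\[
|y_n-y_k|\le C\sum_{l\ge0}\ \max_{2^lk\le j\le2^{l+1}k}x_j,\qquad1\le k\le n.
\]
This implies (a) and (b).

In case (c) we have $y_k\sim u_k$. Then \eqref{avg} with $m=k+1$ gives $u_{k+1}^2/u_k^2=1+o(1/k)$, so $u_k^2$ is slowly varying.
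\end{proof}

\begin{proof}[Proof of Theorem \ref{Tvar}]
(i) Combine \eqref{xip} and Lemma \ref{Lvar}(b).

(ii) Let $N_j$ be the number of children of the root of $\Lambda_n$ whose fringe trees have size $j$. The $N_j$ are distributed as the cycle counts of a uniform permutation of $n-1$ elements \cite[Section 6.1.1]{Drmota}. In particular, $\E N_j=1/j$ for $j<n$, and for fixed $j$ the variable $N_j$ has a Poisson limit with mean $1/j$. Given all the $N_j$, these fringe trees are independent random recursive trees. With $K:=\sup|f|$ and $V:=\sum_jN_js_j^2$, we therefore have
\[
s_n^2\ge\E\Var\bigl(F(\Lambda_n)\mid(N_j)\bigr)\ge\E(\sqrt V-K)_+^2\ge\frac12\sum_{j<n}\frac{s_j^2}j-K^2.
\]
Suppose that $s_k>0$ for some $k$. Then $\P(N_ks_k^2\ge(K+1)^2)$ has a positive limit, so $\liminf s_n>0$. The last sum therefore diverges, and $s_n\to\infty$. By (i), $\sigma>0$.

(iii) Define $g(T)$ recursively by
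\[
g(T):=\begin{cases}
1/2,&w(T)\text{ odd},\\
\one{w(T')<w(T'')},&w(T')\text{ and }w(T'')\text{ odd},\\
\min(g(T'),g(T'')),&w(T')\text{ and }w(T'')\text{ even}.
\end{cases}
\]
Thus $g(T)\in\{0,1\}$ when $w(T)$ is even. The functional $F:=w/2-g$ vanishes on the empty tree and has toll $f(T)=g(T')+g(T'')-g(T)$. This lies in $\{0,1\}$ in each of the three cases. Clearly $\sigma_n^2\le1/4$. For even $k\ge4$, the splits $(1,k-1)$ and $(k-1,1)$ give different values of $F$.
\end{proof}

\section{Fourth moments}

The tolls may cancel each other, so that $s_n$ is much smaller than their size suggests. The next lemma shows that the fourth moment is then small too.

\begin{lemma}\label{L4}
If $|f(T)|\le b_{w(T)}$ with $b$ regular, then $\|X_n\|_4\le C(s_n+B(b))$.
\end{lemma}

\begin{proof}
Write $B:=B(b)$ and $R:=s_n+B$. We work in the splitting tree of $Y_n$ and put $X_v:=X(Y_v)$. For an internal node $v$, let $\beta_v$ be the sum of $b_{n_u}$ over $u=v$ and its two children. By Lemma \ref{Lxi}, $X_v$ differs from the sum of the values at the two children by at most $C\beta_v\le CB$.

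\smallskip\noindent\emph{Step 1: the path above a node.}
Let $v=v_0,v_1,\dots,v_h$ be the path from $v$ to the root, and let $\bar v_i$ be the sibling of $v_i$. Then
\[
\max_l|X_{v_l}-X_v|\le D_v:=C\sum_{i=1}^h\beta_{v_i}+\max_{l\le h}\Bigl|\sum_{i<l}X_{\bar v_i}\Bigr|.
\]
Condition on the weights of all $v_i$ and $\bar v_i$. The trees $Y_v,Y_{\bar v_0},\dots,Y_{\bar v_{h-1}}$ are then independent, so $D_v$ is independent of $Y_v$.

Lemma \ref{Lvar}(a) gives $s_j^2\le2s_n^2j/n+CBb_j$, and the weights of the $\bar v_i$ add up to at most $n$. By Doob's inequality, the conditional mean of the last maximum is therefore at most $C(s_n^2+B\sum_i\beta_{v_i})^{1/2}$. Hence the conditional mean of $D_v$ is at most $C(R+\sum_i\beta_{v_i})$.

We now sum over the nodes $v$ of weight $k$. The terms $\beta_{v_1}$ contribute at most $CBe_{n,k}$ in expectation. We group the other terms by the ancestor $v_i$. If it has weight $j$, then its child $v_{i-1}$ has a weight $l\in(k,j)$, and $e_{l,k}\le e_{j,k}$. By \eqref{reg}, these terms contribute at most
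\[
\sum_{k<j\le n}2e_{n,j}e_{j,k}\E(b_j+b_{I_j}+b_{J_j})
\le Ce_{n,k}\Bigl(b_n+\sum_{k<j<n}\frac{b_j}{j+1}\Bigr)\le CBe_{n,k}.
\]
Consequently,
\begin{equation}\label{Dk}
\E\sum_{v:\,n_v=k}D_v\le C_1Re_{n,k}.
\end{equation}

\smallskip\noindent\emph{Step 2: first exceedances.}
Call $v$ \emph{$t$-minimal} if $|X_v|>t$, while $|X_u|\le t$ for all proper descendants $u$. This is a property of $Y_v$. Let $N$ be the number of such nodes, and put $Q(t):=\E N$. By \eqref{Dk} and the conditional independence above,
\begin{equation}\label{DQ}
\E\sum_{v\ t\text{-minimal}}D_v\le C_1RQ(t).
\end{equation}

Let $t\ge KR$, where $K$ is a large universal constant. A $t$-minimal node has $|X_v|\le2t+CB\le3t$. Hence every $4t$-minimal node has a $t$-minimal descendant $v$ with $D_v>t$. Distinct $4t$-minimal nodes have no common descendant, so \eqref{DQ} gives
\begin{equation}\label{Q4}
Q(4t)\le C_1RQ(t)/t\le4^{-5}Q(t).
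\end{equation}

\smallskip\noindent\emph{Step 3: $Q(KR)\le1$.}
Let $t=KR$ and $Q=Q(t)$. In the splitting tree of $Y_i$, let $p_i$ be the probability that the root is $t$-minimal, and let $q_i$ be the expected number of $t$-minimal nodes. Since $q_i=\sum_je_{i,j}p_j$, we have $q_i\le p_i+iQ/n$ for $i<n$, and $\sum_{i<n}p_i/i^2\le Q/n$. Hence
\[
\sum_{i<n}q_ii^{-3/2}\le3Q/\sqrt n.
\]
Grouping pairs of $t$-minimal nodes by their last common ancestor, we get
\[
\E N(N-1)=2\sum_{j=2}^ne_{n,j}\E(q_{I_j}q_{J_j}).
\]
The terms with $j<n$ add up to at most $Cn\sum_{i,l<n}q_iq_l(il)^{-3/2}\le CQ^2$. The term $j=n$ is at most $Q(1+Q)$, since $q_J\le1+Q$ and $2\E q_I\le Q$. Thus $\E N^2\le C_2Q(1+Q)$.

Let $N'$ count the $t$-minimal nodes with $D_v\le t/2$. By \eqref{DQ}, $\E N'\ge Q/2$. If $N'\ge1$, then $|X_n|>t/2$. The Cauchy--Schwarz and Chebyshev inequalities now give
\[
\frac Q{4C_2(1+Q)}\le\P(N'\ge1)\le\frac4{K^2},
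\]
so $Q\le1$ if $K$ is large enough.

\smallskip
By Step 3 and \eqref{Q4}, $\P(|X_n|>4^jKR)\le Q(4^jKR)\le4^{-5j}$ for all $j\ge0$. The lemma follows.
\end{proof}

\section{Normal approximation by smoothing}

Let $\gamma(\tau):=\N(0,\tau)$ and $\gamma_k:=\gamma(s_k^2)$. Let $\lambda_k$ be the law of $X_k$, and put $\delta_k:=\lambda_k-\gamma_k$. With $\rho_k:=(s_I^2+s_J^2)^{1/2}$, define a signed measure $\eps_k$ by
\[
\eps_k(\varphi):=\E[\varphi(X_k)-\varphi(S_k)]-\E[\varphi(s_kZ)-\varphi(\rho_kZ)].
\]
Then
\begin{equation}\label{delta}
\delta_k=\eps_k+\E(\lambda_I*\lambda_J-\gamma_I*\gamma_J)
=\eps_k+\E(\delta_I*\lambda_J+\gamma_I*\delta_J).
\end{equation}
The measure $\eps_k$ vanishes on polynomials of degree at most $2$. Subtracting from $\varphi$ its Taylor polynomial of degree $r$ at $0$, we find for $r=0,1,2$ that
\begin{equation}\label{taylor}
|\eps_k(\varphi)|\le C\|\varphi^{(r+1)}\|_\infty
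\Bigl(\E|\xi_k|\bigl(|X_k|^r+|S_k|^r\bigr)+\E|s_k-\rho_k|\bigl(s_k^r+\rho_k^r\bigr)\Bigr).
\end{equation}
The same bound holds for $r=3$ if $\frac16\varphi'''(0)\E(X_k^3-S_k^3)$ is subtracted from $\eps_k(\varphi)$.

For a signed measure $\eta$, let $|\eta|_{\mathrm K}:=\sup_x|\eta(-\infty,x]|$, and let $\|\eta\|$ be its total variation norm. We use the following standard smoothing inequality. If $\lambda$ and $\gamma$ are probability measures and $\gamma$ has a density bounded by $L$, then
\begin{equation}\label{smooth}
|\lambda-\gamma|_{\mathrm K}\le2|(\lambda-\gamma)*\gamma(\tau)|_{\mathrm K}+8L\sqrt\tau.
\end{equation}
Indeed, let $d$ be the left-hand side. There is an interval of length $4\sqrt\tau$ on which the difference of the distribution functions, or its negative, is at least $d-4L\sqrt\tau$, up to an arbitrarily small error. Evaluate the convolution at the midpoint of this interval, and use $\P(|Z|\le2)\ge3/4$.

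\begin{prop}\label{P}
Let $m\ge2$, and let $b$ be regular with $B(b)\le\sqrt m/4$. Suppose that, for all $k\le n$,
\[
\|\xi_k\|_2\le b_k,\qquad|s_k-\sqrt k|\le b_k,\qquad|\xi_k|\le\sqrt m,\qquad\|X_k\|_4\le K\sqrt{k+m}.
\]
Then $|\delta_n|_{\mathrm K}\le C\sqrt{m/n}$, where $C$ depends only on $K$.
\end{prop}

\begin{proof}
We may assume $n>2m$, and all indices below are at most $n$. Since $b_k\le\sqrt m/2$, we have $k/4\le s_k^2\le9k/4$ for $k\ge m$. The triangle inequality in $\mathbb R^2$ gives $|s_k-\rho_k|\le b_k+b_I+b_J$. Thus \eqref{taylor}, \eqref{reg} and the Cauchy--Schwarz inequality yield, for $k>m$,
\begin{equation}\label{epsb}
|\eps_k(\varphi)|\le Cb_k\min\bigl(\|\varphi'\|_\infty,\ k\|\varphi'''\|_\infty\bigr).
\end{equation}

\smallskip\noindent\emph{Step 1: smooth functions.}
Let $z_k:=\sup\{|\delta_k(\varphi)|:\|\varphi'''\|_\infty\le1\}$. Since $\delta_k$ vanishes on quadratic polynomials, $z_k\le Cm^{3/2}$ for $k\le m$. For $k>m$, \eqref{delta} and \eqref{epsb} give $z_k\le Ckb_k+\E(z_I+z_J)$. By \eqref{unroll} and \eqref{reg},
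\begin{equation}\label{z}
z_k\le C\sqrt m\,(k+m).
\end{equation}

\smallskip\noindent\emph{Step 2: total variation after smoothing.}
Let $V_k(\tau):=\|\delta_k*\gamma(\tau)\|$. We claim that
\begin{equation}\label{V}
V_k(\tau)\le C\sqrt{m/\tau}\qquad\text{for }\tau\ge m.
\end{equation}
If $|\varphi|\le1$, then the first and third derivatives of $\varphi*\gamma(\tau)$ are at most $C\tau^{-1/2}$ and $C\tau^{-3/2}$. In particular $V_k(\tau)\le Cz_k\tau^{-3/2}$, which proves \eqref{V} for $k\le2m$.

For $k>2m$, put $M:=\max(I,J)$ and write
\[
\lambda_I*\lambda_J-\gamma_I*\gamma_J=\delta_M*\lambda_{k-M}+\gamma_M*\delta_{k-M}.
\]
Here $s_M^2\ge k/8$, so the last term is smoothed by a Gaussian of variance of order $k$. Hence \eqref{delta}, \eqref{epsb} and \eqref{z} give
\[
V_k(\tau)\le Cb_k\tau^{-1/2}+C\sqrt m\,k(\tau+k)^{-3/2}+\E V_M(\tau).
\]
Iterate this along the decreasing Markov chain $k\mapsto M$ until it reaches $[1,2m]$. Since $\P(M\le3k/4)\ge1/2$, the expected number of visits to each interval $[2^l,2^{l+1})$ is at most $6$. Therefore
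\[
V_k(\tau)\le CB(b)\tau^{-1/2}+C\sqrt m\sum_l2^l(\tau+2^l)^{-3/2}+C\sqrt{m/\tau},
\]
which proves \eqref{V}.

\smallskip\noindent\emph{Step 3: the Kolmogorov distance.}
Let $d_k:=|\delta_k|_{\mathrm K}$ and $k>2m$. Both $|\xi_k|$ and $|s_k-\rho_k|$ are at most $C\sqrt m$, while $s_k$ and $\rho_k$ are at least $\sqrt{k/8}$. Hence
\[
d_k\le C\sqrt{m/k}+\E|\lambda_I*\lambda_J-\gamma_I*\gamma_J|_{\mathrm K}.
\]
Fix $i\ge j$ with $i+j=k$, and let $\tau\ge m$. We have
\[
\lambda_i*\lambda_j-\gamma_i*\gamma_j=\delta_i*\delta_j+\delta_i*\gamma_j+\gamma_i*\delta_j,
\]
so \eqref{smooth} yields
\[
|\lambda_i*\lambda_j-\gamma_i*\gamma_j|_{\mathrm K}
\le C\sqrt{\tau/k}+2d_iV_j(\tau)+2V_i(\tau+s_j^2)+2V_j(\tau+s_i^2).
\]
Both $\tau+s_j^2$ and $\tau+s_i^2$ are at least $j/4$. By \eqref{V}, the last two terms are therefore at most $C\sqrt{m/j}$. Since $\E\min(I,J)^{-1/2}\le Ck^{-1/2}$, we conclude that, for some $C_3\ge1$,
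\[
d_k\le C\sqrt{\tau/k}+C_3\sqrt{m/\tau}\max_{k/2\le i<k}d_i.
\]
Take $\tau=16C_3^2m$, and let $\Theta:=\max_{m\le k\le n}d_k\sqrt{k/m}$. The indices $k\le2m$ contribute at most $\sqrt2$ to this maximum. Hence $\Theta\le C+\sqrt2\,\Theta/4$, and so $\Theta\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TBE}]
Scale $f$ so that $s_n=\sqrt n$, where $n$ is now the weight. Let $A$ be the sum in \eqref{A}, and choose $b$ as in \eqref{maj}. For $k\le n$, Lemmas \ref{Lxi}, \ref{Lvar}(a) and \ref{L4} give
\[
\|\xi_k\|_2+|s_k-\sqrt k|\le Cb_k,\qquad|\xi_k|\le CA,\qquad\|X_k\|_4\le C(\sqrt k+A).
\]
Since $s_1=0$, the case $k=1$ shows that $1\le CA$. Hence Proposition \ref{P} applies to a universal multiple of $b$, with $m$ a large universal multiple of $A^2$ and with $K$ universal. It gives $|\delta_n|_{\mathrm K}\le CA/\sqrt n=CA/s_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trate}(i)]
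The rates \eqref{rates} follow from Theorem \ref{TBE}, since $A_n=O(n^\alpha)$ if $\alpha>0$ and $A_n=O(\log n)$ if $\alpha=0$.

For the last claim we may assume $\eta\le1/2$ and $\sigma=1$. By \eqref{xip} and Lemma \ref{Lvar}(b), the first two hypotheses of Proposition \ref{P} hold with $b_k=Ck^{-\eta/2}$. This sequence is regular, and $B(b)<\infty$. The $\xi_k$ are uniformly bounded by \eqref{xi}. Finally, Lemma \ref{L4} and \eqref{maj} give $\|X_k\|_4=O(s_k+\log2k)=O(\sqrt k)$. So the proposition applies with $m$ and $K$ independent of $n$.
\end{proof}

\section{Proof of Theorem \ref{TCLT}}

We use standard facts on regular variation \cite[Section 1.5]{BGT}, and write $\hat\eta$ for the Fourier transform of a measure $\eta$.

\begin{proof}[Proof of (i)]
By \eqref{neg} and \eqref{xip}, $\|\xi_k\|_2=o(s_k)$. Thus $s_k^2/k$ is slowly varying by Lemma \ref{Lvar}(c). Uniform integrability is necessary for the normal limit, because $\E W_n^2=1=\E Z^2$.

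Conversely, assume uniform integrability. Taylor's formula then gives
\[
|\hat\delta_k(t)|\le s_k^2t^2\,\omega(s_k|t|)\qquad\text{for all }k,t,
\]
where $\omega$ is increasing and $\omega(0+)=0$.

By regular variation, $\rho_k^2/s_k^2\to1$ in probability. Moreover, $\E\rho_k^2=\E S_k^2\sim s_k^2$. The convergence therefore holds in $L^1$, and $\|s_k-\rho_k\|_2=o(s_k)$. Now \eqref{taylor} with $r=1$ gives $|\hat\eps_k(t)|\le t^2\,o(s_k^2)$, uniformly in $t$.

Fix $u\in\mathbb R$ and $\eta\in(0,1)$, and let $t=u/s_n$ and $m=\eta n$. For large $n$ we have $\max_{k\le m}s_k^2\le2\eta s_n^2$. Also $\max_{m<k\le n}|\hat\eps_k(t)|\to0$. Applying \eqref{unroll} to $|\hat\delta_k(t)|$, as we may by \eqref{delta}, we obtain
\[
\limsup_{n\to\infty}|\hat\delta_n(u/s_n)|\le12u^2\,\omega(\sqrt{2\eta}\,|u|).
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
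We may assume $2<p\le3$. We first verify \eqref{neg}.

In case (ii), $\E S_k^2=\frac2{k-1}\sum_{j<k}s_j^2\to\infty$, and so $\frac1k\sum_{j<k}\E f(Y_j)^2=o(\E S_k^2)$. By \eqref{xip}, $\|\xi_k\|_2=o(s_k+\|S_k\|_2)$. Hence $\|S_k\|_2\sim s_k$, and \eqref{neg} holds.

In case (iii), \eqref{HJ} implies $\sum_k\E h(T_k)^2/k^2<\infty$. Then $\sum_{k<n}\E h(T_k)^2=o(n^2)$ by Kronecker's lemma, and \eqref{neg} holds again.

In both cases $s_k^2$ is thus regularly varying of index $1$. Put $g:=f$ and $h:=0$ in case (ii), and use superscripts to indicate the toll. In case (iii), the theorem of \cite{HJ} shows that $X_k^h/\sqrt k$ converges in distribution together with its second moment. Hence $(X^h_k/s_k)^2$ is uniformly integrable. By (i), it remains to prove that $\|X_k^g\|_p=O(s_k)$.

We know that $\|X_k^g\|_2=O(s_k)$, and \eqref{xip} gives $\|\xi_k^g\|_p=O(s_k)$. We use the inequality
\[
|x+y|^p\le|x|^p+|y|^p+C\bigl(|x|^{p-1}|y|+|x||y|^{p-1}\bigr).
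\]
Let $M_k:=\max_{j<k}\|X_j^g\|_p/(1+s_j)$. By conditional independence and $p-1\le2$,
\[
\E|S_k^g|^p\le M_k^p\,\E\bigl((1+s_I)^p+(1+s_J)^p\bigr)+O(s_k^p).
\]
By Karamata's theorem, the expectation on the right is asymptotic to $\frac4{p+2}s_k^p$, and $\frac4{p+2}<1$. Hence, for some $c<1$ and all large $k$, we have $\|X_k^g\|_p/(1+s_k)\le cM_k+C$. It follows that $M_k$ is bounded.
\end{proof}

\section{Lower bounds}

We now prove Theorem \ref{Trate}(ii). All examples are perturbations $f=f_0+h$ of the toll $f_0(T)=\one{|T|=1}$. This toll counts leaves, and its asymptotic variance is $2/45$ for $\mathcal T_n$ and $1/12$ for $\Lambda_n$ \cite[Section 8.1]{HJ}. By \cite[Theorems 3.9 and 3.20]{HJ}, the functional $H$ with toll $h$ satisfies
\begin{equation}\label{HJvar}
\frac{\Var H(T_n)}{Cn}\le\Bigl(\sum_k\frac{(\Var h(T_k))^{1/2}}{k^{3/2}}\Bigr)^2
+\sup_k\frac{\Var h(T_k)}k+\sum_k\frac{(\E h(T_k))^2}{k^2}.
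\end{equation}
In each example, the right-hand side is $O(\eps^2)$ for a parameter $\eps>0$. We fix $\eps$ so small that $\sigma_n^2\asymp n$.

\subsection{Unbounded tolls}
If $F(T_n)$ is supported on a lattice of span $d$, then $\Delta_n\ge c\min(1,d/\sigma_n)$ for a universal $c>0$. To see this, consider a gap of the lattice next to the mean.

For $0<\alpha<1/2$, choose $h(T)\in[0,\eps|T|^\alpha)$, recursively in $|T|$, so that $F(T)$ is an integer multiple of $\eps|T|^\alpha$. Then $\Delta_n\ge c'n^{\alpha-1/2}$ for some $c'>0$.

For $\alpha=1/2$, do the same when $|T|$ is a power of $2$, and put $h(T)=0$ otherwise. The sums in \eqref{HJvar} then converge, and $\Delta_n$ stays away from $0$ along the powers of $2$.

\subsection{Bounded tolls}
Here we choose a toll that adds skewness on every scale. Let $G(T):=F(T)-f(T)$, which involves only the tolls of smaller trees. For $w(T)=k$, define recursively
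\[
h(T):=\eps\Bigl(\cos\frac{G(T)-\E G(Y_k)}{\sqrt k}-c_k\Bigr),
\]
where $c_k$ is chosen so that $\E h(Y_k)=0$.

The toll $f$ is bounded and $\sigma>0$. By the results above, $\xi_k=O(1)$, $s_k=\sigma\sqrt k+O(1)$, $\|X_k\|_4=O(\sqrt k)$ and $X_k/\sqrt k\dto\sigma Z$. In particular, $s_k-\rho_k=O(1)$.

\smallskip\noindent\emph{The third moment.}
Since $G(Y_k)-\E G(Y_k)=X_k+O(1)$,
\[
\frac1k\E\bigl(f(Y_k)X_k^2\bigr)\to\eps\Cov(\cos\sigma Z,\sigma^2Z^2)=-\eps\sigma^4e^{-\sigma^2/2}=:-a.
\]
For $j\ge3$ we have $\mu_j=0$. Conditioning on $I$ therefore gives
\[
\E\bigl(f(Y_k')X_k^2\bigr)=\E\bigl(f(Y_k')S_k^2\bigr)+O(\sqrt k)\sim-ak/2.
\]
The term $r_{I,k}+r_{J,k}$ in \eqref{xi} is bounded, and it vanishes unless $\min(I,J)\le2$. Hence
\[
\E(X_k^3-S_k^3)=3\E(\xi_kX_k^2)+O(\sqrt k)\sim-3a(1-\theta/2)k.
\]
Let $\kappa_k:=\E X_k^3$. Then $\E S_k^3=\E(\kappa_I+\kappa_J)$, and so
\begin{equation}\label{kappa}
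\kappa_n=\sum_ke_{n,k}\E(X_k^3-S_k^3)\sim-3a(2-\theta)\,n\log n.
\end{equation}

\smallskip\noindent\emph{The characteristic function.}
Let $k\le n$ and $|t|\le n^{-1/2}$, and put $g_k:=e^{-\sigma^2kt^2/2}$, which is of order $1$. By \eqref{delta} and \eqref{taylor} with $r=2$,
\[
|\hat\delta_k(t)|\le C|t|^3\sum_je_{k,j}\,j\le C|t|^3k\log2k.
\]
Hence both $\hat\gamma_k(t)$ and $\hat\lambda_k(t)$ equal $g_k\bigl(1+O(t^2\sqrt k\log2k)\bigr)$. Moreover, \eqref{taylor} with $r=3$ gives
\[
\hat\eps_k(t)=\frac{(it)^3}6\E(X_k^3-S_k^3)+O(k^{3/2}t^4).
\]
Put $H_k:=\hat\delta_k(t)/g_k$. Using \eqref{delta}, $g_k=g_Ig_J$ and $|t|\le k^{-1/2}$, we obtain
\[
H_k=\E(H_I+H_J)+\frac{(it)^3}6\E(X_k^3-S_k^3)+O(k^{3/2}t^4).
\]
Solving this recursion gives $H_n=(it)^3\kappa_n/6+O(n^{3/2}t^4)$. Thus, uniformly for $0\le u\le1$,
\begin{equation}\label{sin}
\int\sin\frac{ux}{\sqrt n}\,\delta_n(dx)=-\frac{u^3}6e^{-\sigma^2u^2/2}\,\frac{\kappa_n}{n^{3/2}}+O(n^{-1/2}).
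\end{equation}

Let $\chi\ge0$ be a non-zero smooth function with compact support in $(0,1)$, and put $\varphi(x):=\int\sin(ux)\chi(u)\,du$. This is a Schwartz function, and integration by parts gives
\[
\Bigl|\int\varphi(x/\sqrt n)\,\delta_n(dx)\Bigr|\le|\delta_n|_{\mathrm K}\int|\varphi'(x)|\,dx.
\]
By \eqref{kappa} and \eqref{sin}, the left-hand side has order $n^{-1/2}\log n$. This completes the proof of Theorem \ref{Trate}(ii). \qed

\section{Applications}

\subsection{Fringe trees of moderate size}
Let $F$ count the fringe trees in an arbitrary set of trees, possibly depending on $n$, whose sizes lie in $[k,Mk]$. Then $A_n\le2+\log_2M$, so
\[
\Delta_n\le C(2+\log_2M)/\sigma_n.
\]
For fixed $M$ this order is optimal whenever $\sigma_n\ge1$, because $F$ is integer-valued. Bounds for a single size are given in \cite{Fuchs,CF}.

\subsection{Protected nodes}
A node is \emph{$\ell$-protected} if no leaf of its fringe tree is at distance less than $\ell$ from it. For $\ell\ge3$, positivity of the asymptotic variance of the number of such nodes is left open in \cite[Section 8.2]{HJ}. Fix $\ell\ge2$.

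For $\Lambda_n$, the path and the star on $\ell+1$ nodes give different counts. Hence $\sigma>0$ by Theorem \ref{Tvar}(ii), and $\Delta_n=O(n^{-1/2}\log n)$.

For $\mathcal T_n$ we use the usual switching argument. Take two trees of size $\ell+3$ in which the left child of the root is a leaf. In the first tree, the right subtree is a path with $\ell+1$ nodes. In the second, it is a path with $\ell$ nodes and an extra leaf attached to its top node. The two trees have $1$ and $0$ protected nodes, and exchanging one for the other does not change the status of any ancestor. Condition on the rest of $\mathcal T_n$ and on the positions of the fringe trees of these two shapes. The shapes at these positions are then independent, and the expected number of positions is of order $n$. Thus $\sigma>0$.

If the root of $\mathcal T_k$ is unprotected, then the weight drops by a factor of order at least $k^{1/\ell}$ along some edge in the first $\ell$ levels. This has probability $O(k^{-1/\ell})$. Theorem \ref{Trate}(i), applied to the toll $1-f$, therefore gives the optimal rate $\Delta_n=O(n^{-1/2})$.

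\end{document}
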